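\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{reminder}[lemma]{Reminder}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Diff}{\operatorname{Diff}}

\title{Bounded primary fields and perturbed defects\\
\textit{The threshold $h=1/2$ and convergence at every coupling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

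\begin{abstract}
In a unitary rational conformal field theory, the primary fields of a given charge are all bounded after smearing if and only if the weight $h$ of the charge is at most $1/2$. The optimal bound is then the $L^{1/(1-h)}$ norm of the test function. We prove this and use it to solve, for unitary theories, the convergence problem for perturbed defects raised by Manolopoulos and Runkel. For $h<1/2$ the perturbative integrals converge absolutely, and their sum is a bounded operator, entire in the couplings, of order at most $1/(1-h)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} built commuting transfer matrices for conformal field theory from ordered exponentials of free field vertex operators. There the integrands are explicit Coulomb gas weights, and analyticity in the coupling can be studied directly. Runkel \cite{Ru1} gave a construction which makes sense in any rational theory: place a topological defect on the circle, and insert the ordered exponential of a chiral defect field of weight $h$. The result is a power series whose coefficients are integrals of conformal blocks with more and more points.

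For $h<1/2$ no counterterm should be needed. Manolopoulos and Runkel \cite[Section 3.3]{MR} expected the integrals to be finite in this range, noted that they had no proof, and treated the sum as a formal series. Runkel \cite[Section 3.1]{Ru2} asked in what sense the sum converges, and expected at least a non-zero radius of convergence for individual matrix elements; see also \cite{BR}. These operators remain in active use \cite{ARW}, and their application to infrared fixed points depends on their behaviour at large coupling \cite{IR}.

What is missing is an estimate on primary fields. Bounded ones have been found model by model, by realizing them inside free fermions. This was done by Wassermann \cite{Wa} for the vector representation of $LSU(N)$, by Loke \cite{Lo} for two charges of the Virasoro discrete series, and by Rehren \cite{Re} for free field vertex operators; see also \cite{CS,TL}. For general intertwining operators, the known estimates are polynomial energy bounds, proved for many families in \cite{G2} and for all unitary strongly rational vertex operator algebras in \cite{OA}. They cost powers of the energy and derivatives of the test function, so they do not control an ordered exponential. Here we give a boundedness criterion which depends only on the weight.

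\subsection{Overview}
The transport formula expresses the product of a primary field with its adjoint through the vacuum channel alone. The field of conjugate charge gives the same function from the other side of the circle. Adding the two, we obtain an anticommutation relation whose coefficients are non-negative when $h\le 1/2$. It gives an $L^2$ bound, which diffeomorphism covariance improves to an $L^{1/(1-h)}$ bound.

The primitive of the field is therefore H\"older continuous in operator norm, with exponent $1-h$. For $h<1/2$ this exceeds $1/2$, so the ordered exponential exists as a series of Young integrals. A pointwise estimate on correlation functions identifies it with the perturbation series.

\subsection{Main results}
Let $V$ be a completely unitary vertex operator algebra (Reminder \ref{transport}). This class contains the unitary affine, lattice and discrete series models \cite{G1,G2,Te}. By \cite{OA}, it contains every simple unitary strongly rational $V$. Test functions live on $J=(0,2\pi)$, and $L^p$ norms refer to $d\mu=d\theta/2\pi$. The norm $\|\Y\|$ of an intertwining operator is that of the corresponding morphism (Definition \ref{univ}).

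\begin{theorem}[Bounded primary fields]\label{A}
Let $w$ be a non-zero primary vector of weight $h>0$ in an irreducible $V$-module.
\begin{enumerate}
\item[(a)] If $h\le 1/2$, the field $\phi(\theta)=e^{ih\theta}\Y(w,e^{i\theta})$ of any intertwining operator $\Y$ satisfies
\[ \|\phi(f)\|\le \|\Y\|\,\|w\|\,\|f\|_{1/(1-h)} . \]
Neither the constant nor the exponent can be lowered.
\item[(b)] If $h>1/2$, every irreducible module is the source of an unbounded primary field of charge $w$.
\end{enumerate}
\end{theorem}

For instance, (a) applies to any fixed highest weight of any simple Lie algebra, as soon as the level is large enough.

\begin{theorem}[Convergence of perturbed defects]\label{B}
Let $D(\lambda)=\sum_n D_n(\lambda)$ be a topological defect perturbed by finitely many chiral and antichiral fields of weights at most $h<1/2$, with couplings $\lambda\in\C^m$. The integrals defining $D_n(\lambda)$ converge absolutely and give bounded operators. There is a constant $K$ such that
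\[ \|D_n(\lambda)\|\le \frac{K^{n+1}|\lambda|^n}{(n!)^{1-h}},\qquad
\|D(\lambda)\|\le K\exp\big(K|\lambda|^{1/(1-h)}\big). \]
In particular, the series converges in operator norm for every $\lambda$.
\end{theorem}

Unitarity is essential to the proof, so models such as Lee--Yang are not covered. We also do not treat the range $1/2\le h<1$, where the integrals have to be renormalized.

\subsection{Primary fields and their conjugates}
In Section 2 we pair a field $\phi$ with the field $\phi'$ of conjugate charge and the same source. Writing $(1-u)^{2h-1}=\sum c_ku^k$, we prove
\[ \sum_{k\ge0}c_k\big(\|\phi(e_kf)\xi\|^2+\|\phi'(e_k\bar f)\xi\|^2\big)=\|f\|_2^2\|\xi\|^2 \]
for certain exponentials $e_k$. When the fusion rules are abelian, this is a generalized commutation relation of the kind used for parafermions \cite{ZF,DL}. In general there are several intermediate channels. The transport formula, which goes back to Wassermann \cite{Wa}, assembles them with positive weights.

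\subsection{Bounded primary fields}
Section 3 proves Theorem \ref{A}. Test functions transform as densities of weight $1-h$, so their $L^{1/(1-h)}$ norm is invariant under diffeomorphisms. We flatten $|f|$ by a diffeomorphism and then apply the $L^2$ bound. The idea of improving a global estimate by covariance is due to Carpi, Tanimoto and Weiner \cite{CTW}, who used it for local fields. We finish with a pointwise bound on correlation functions.

\subsection{Perturbed defects}
Section 4 proves Theorem \ref{B}. The factorial decay of the iterated integrals of a H\"older path is a theorem of Lyons \cite{Ly}. We include a short proof of the case we need, together with the product formula which connects it to integrals of conformal blocks.

\section{Primary fields and their conjugates}

\subsection{Recall on unitary modules}
Inner products are linear in the first variable. Our modules are unitary, with $L_0\ge0$ diagonalizable, and each bounded interval contains finitely many eigenvalues, counted with multiplicity. A module $W$ consists of finite energy vectors. The smooth vectors are the elements of its Hilbert completion lying in the domain of every power of $L_0$. The letter $K$ denotes constants which may change from line to line.

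\begin{reminder}[Stress tensor, \cite{GW,CKLW}]\label{stress}
For a smooth periodic function $u=\sum \hat u_me^{im\theta}$, put $T(u)=\sum \hat u_mL_m$. The map $(u,\xi)\mapsto T(u)\xi$ is continuous from smooth functions and smooth vectors to smooth vectors. If $u$ is real, $T(u)$ is essentially self-adjoint on $W$. If $u$ and $v$ have disjoint supports, $T(u)$ and $T(v)$ commute on smooth vectors.
\end{reminder}

Let $V$ be simple, unitary and strongly rational, with vacuum $\Omega$. We write $W_i$ for its irreducible modules, $Y_i$ for the action of $V$ on $W_i$, and $W_{\bar i}$ for the conjugate module.

\begin{reminder}[Convergence, \cite{Hu}]\label{huang}
The matrix elements of a product of intertwining operators $\Y_n(w_n,z_n)\cdots\Y_1(w_1,z_1)$ converge absolutely for $|z_n|>\dots>|z_1|>0$. They continue analytically along every path on which the $z_r$ are distinct and non-zero. The matrix elements of an iterate $\Y_1(\Y_2(w_1,z_1-z_2)w_2,z_2)$ converge absolutely for $0<|z_1-z_2|<|z_2|$.
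\end{reminder}

\begin{reminder}[Transport formula, \cite{G1,Te}]\label{transport}
Let $W_i,W_j$ be unitary. Let $\A_i$ be the annihilation operator, of type $\binom{V}{W_{\bar i}\,W_i}$. It is the adjoint of the creation operator $(w,v)\mapsto e^{zL_{-1}}Y_i(v,-z)w$. Let $\Y_{ij}$ be the universal intertwining operator, of type $\binom{W_i\boxtimes W_j}{W_i\ W_j}$. The fusion product $W_i\boxtimes W_j$ has a canonical invariant Hermitian form, for which the adjoint $\Y_{ij}^\dagger$ satisfies
\begin{equation}\label{tr}
\Y_{ij}^\dagger(\bar w_1,z_1)\,\Y_{ij}(w_2,z_2)=Y_j\big(\A_i(\bar w_1,z_1-z_2)w_2,z_2\big)
\end{equation}
for real $0<z_1-z_2<z_2$. One calls $V$ \emph{completely unitary} if all its irreducible modules are unitarizable and all these forms are positive definite. We assume this from now on.
\end{reminder}

\subsection{Primary fields}

\begin{definition}
A \emph{primary field} of weight $h>0$ between unitary Virasoro modules $W$ and $W'$ is a family of linear maps $\phi_n:W\to W'$, $n\in\R$, with
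\[ [L_m,\phi_n]=((h-1)m-n)\phi_{m+n}. \]
Thus $\phi_n$ lowers the energy by $n$. We put
\[ \phi(\theta)=\sum_n\phi_ne^{-in\theta},\qquad \phi(f)=\int_J\phi(\theta)f(\theta)\,d\mu\quad(f\in L^1(J)). \]
These are sesquilinear forms on $W\times W'$. For $\xi\in W$ we define $\|\phi(f)\xi\|^2\in[0,\infty]$ by summing over energy levels. The field is \emph{bounded} if $\phi(f)$ is a bounded operator for every $f\in C_c^\infty(J)$.
\end{definition}

\begin{definition}\label{univ}
Let $w\in W_i$ be primary of weight $h$, and let $\Y$ be of type $\binom{W_k}{W_i\,W_j}$. Then $e^{ih\theta}\Y(w,e^{i\theta})$ is a \emph{primary field of $V$}, with charge $w$ and source $W_j$. There is a unique module map $S$ with $\Y=S\circ\Y_{ij}$. It is bounded by Schur's lemma, and we put $\|\Y\|=\|S\|$. The field obtained from $\Y_{ij}$ itself is called \emph{universal}.
\end{definition}

\begin{remark}
Since $L_0\ge0$, every vector of weight less than $1$ is primary.
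\end{remark}

\subsection{Conjugate pairs}

\begin{notation}
Let $s(x)=e^{-ix/2}-e^{ix/2}$. For $\im x>0$ and real $\kappa$, put $s(x)^\kappa=e^{-i\kappa x/2}(1-e^{ix})^\kappa$, with the principal branch.
\end{notation}

\begin{definition}\label{pair}
Two primary fields $\phi,\phi'$ of weight $h$ with the same source $W$ form a \emph{conjugate pair} if the following holds for every $\xi\in W$. The series $\phi(\theta)\xi$ and $\phi'(\theta)\xi$ converge in norm for $\im\theta>0$. Moreover, there is a holomorphic function $B$ on $\{|\re(\theta_2-\theta_1)|<2\pi\}$ such that $B(\theta,\theta)=\|\xi\|^2$ and
\begin{align}
\langle\phi(\theta_2)\xi,\phi(\bar\theta_1)\xi\rangle&=s(\theta_2-\theta_1)^{-2h}B(\theta_1,\theta_2)&&(\im\theta_2>0>\im\theta_1),\label{p1}\\
\langle\phi'(\theta_1)\xi,\phi'(\bar\theta_2)\xi\rangle&=s(\theta_1-\theta_2)^{-2h}B(\theta_1,\theta_2)&&(\im\theta_1>0>\im\theta_2).\label{p2}
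\end{align}
\end{definition}

\begin{proposition}\label{ispair}
Let $w\in W_i$ be a primary unit vector of weight $h>0$. The universal fields with source $W_j$ and charges $w$, $\bar w$ form a conjugate pair.
\end{proposition}

\begin{proof}
Call them $\phi$ and $\phi'$. As $w$ is primary, the definition of the adjoint gives
\[ \Y_{ij}^\dagger(\bar w,z)=c\sum_n\phi_n^*z^{n-h},\qquad \A_i(\bar w,x)w=c\,x^{-2h}a(x). \]
Here $a(x)\in\Omega+xV[[x]]$, and $c$ is a phase depending on conventions, the same in both formulas. Put $z_r=e^{i\theta_r}$. The left side of (\ref{p1}) is
\[ c^{-1}(z_1z_2)^h\langle\Y_{ij}^\dagger(\bar w,z_1)\Y_{ij}(w,z_2)\xi,\xi\rangle , \]
so norm convergence follows from Reminder \ref{huang}. For $z_1>z_2>0$ we have $(z_1z_2)^h(z_1-z_2)^{-2h}=s(\theta_2-\theta_1)^{-2h}$. By (\ref{tr}), formula (\ref{p1}) therefore holds near $(0,0)$ with
\[ B(\theta_1,\theta_2)=\langle Y_j(a(z_1-z_2),z_2)\xi,\xi\rangle . \]
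This is holomorphic near $(0,0)$ and equals $\|\xi\|^2$ on the diagonal.

Decompose $\xi$ into $L_0$-eigenvectors. Then $B$ is a finite sum of terms $e^{im\theta_2}\beta(\theta_2-\theta_1)$. By Reminder \ref{huang}, each $\beta$ continues along all paths in the strip $|\re x|<2\pi$ which avoid $0$. It is holomorphic at $0$, so it extends to the whole strip. This proves (\ref{p1}).

The same argument proves (\ref{p2}) with $B$ replaced by
\[ B'(\theta_1,\theta_2)=\langle Y_j(a'(z_2-z_1),z_1)\xi,\xi\rangle , \]
where $a'(x)\in\Omega+xV[[x]]$ is proportional to $x^{2h}\A_{\bar i}(w,x)\bar w$. The intertwining operators of type $\binom{V}{W_{\bar i}\,W_i}$ form a line, and skew-symmetry sends $\A_{\bar i}$ into this line \cite{FHL}. So $a(x)$ is proportional to $e^{xL_{-1}}a'(-x)$, and the constant terms show that they are equal. Since $Y_j(e^{xL_{-1}}v,z)=Y_j(v,z+x)$, the functions $B$ and $B'$ have the same expansion in $z_1-z_2$. Hence $B=B'$.
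\end{proof}

\begin{example}[Free field]\label{free}
Let $j(\theta)=\sum j_ne^{-in\theta}$ be the $U(1)$ current, acting on the Fock space of any real charge. For real $\alpha\neq0$, the vertex operators of charges $\pm\alpha$ form a conjugate pair of weight $\alpha^2/2$. Indeed, normal ordering gives (\ref{p1}) and (\ref{p2}) with the entire function
\[ B(\theta_1,\theta_2)=\Big\langle{:}\exp\Big(i\alpha\int_{\theta_1}^{\theta_2}j(\theta)\,d\theta\Big){:}\,\xi,\xi\Big\rangle. \]
\end{example}

\subsection{The anticommutation relation}

\begin{notation}
For $0<h\le1/2$ and integers $k\ge0$, put
\[ \kappa_k=k+\tfrac12-h,\qquad e_k(\theta)=e^{i\kappa_k\theta},\qquad c_k=\frac{(1-2h)(2-2h)\cdots(k-2h)}{k!}. \]
Then $c_0=1$, all $c_k$ and $\kappa_k$ are non-negative, and
\begin{equation}\label{binom}
s(x)^{2h-1}=\sum_{k\ge0}c_ke^{i\kappa_kx}\qquad(\im x>0).
\end{equation}
\end{notation}

\begin{theorem}[Anticommutation relation]\label{car}
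Let $\phi,\phi'$ be a conjugate pair of weight $h\le1/2$. For $f\in C_c^\infty(J)$ and $\xi\in W$,
\[ \sum_{k\ge0}c_k\big(\|\phi(e_kf)\xi\|^2+\|\phi'(e_k\bar f)\xi\|^2\big)=\|f\|_2^2\,\|\xi\|^2 . \]
\end{theorem}

\begin{proof}
For $\varepsilon>0$ put $\phi_\varepsilon(g)=\int\phi(\theta+i\varepsilon)g(\theta)\,d\mu=e^{-\varepsilon L_0}\phi(g)e^{\varepsilon L_0}$, and similarly for $\phi'$. Let
\[ R_\varepsilon(\xi)=\sum_kc_ke^{-2\varepsilon\kappa_k}\big(\|\phi_\varepsilon(e_kf)\xi\|^2+\|\phi'_\varepsilon(e_k\bar f)\xi\|^2\big), \]
and let $R_0(\xi)$ be the left side of the statement. Write $x=\theta_2-\theta_1$. By (\ref{p1}), (\ref{p2}), (\ref{binom}) and the oddness of $s$,
\[ R_\varepsilon(\xi)=\iint\overline{f(\theta_1)}f(\theta_2)
\left[\frac{B(\theta_1-i\varepsilon,\theta_2+i\varepsilon)}{s(x+2i\varepsilon)}-\frac{B(\theta_1+i\varepsilon,\theta_2-i\varepsilon)}{s(x-2i\varepsilon)}\right]d\mu\,d\mu . \]
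Here $x$ stays in a compact subset of $(-2\pi,2\pi)$. The only pole of $1/s$ there is the simple pole at $0$, with residue $i$. As $\varepsilon\to0$, the bracket thus tends to $2\pi\delta(x)B(\theta_1,\theta_2)$ as a distribution. Hence $R_\varepsilon(\xi)\to\|f\|_2^2\|\xi\|^2$.

Fatou's lemma, applied to the sum over $k$ and over energy levels, gives $R_0(\xi)\le\|f\|_2^2\|\xi\|^2$. If $L_0\xi=E\xi$, then $e^{-2\varepsilon E}R_\varepsilon(\xi)$ increases to $R_0(\xi)$ as $\varepsilon$ decreases to $0$, so equality holds. The difference of the two sides is therefore a non-negative quadratic form which vanishes on a spanning set. It is zero.
\end{proof}

\begin{corollary}[$L^2$ bound]\label{L2}
The field $\phi$ is bounded, and $\|\phi(f)\|\le\|f\|_2$.
\end{corollary}

\begin{proof}
Apply the theorem to $\bar e_0f$ and keep the first term.
\end{proof}

\section{Bounded primary fields}

\subsection{Covariance}

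\begin{notation}
Let $\Diff_c(J)$ be the group of compactly supported diffeomorphisms of $J$. For $\gamma\in\Diff_c(J)$ and $u$ smooth and periodic, put
\[ f^\gamma=(\gamma')^{1-h}\,f\circ\gamma,\qquad \partial_uf=uf'+(1-h)u'f . \]
\end{notation}

\begin{lemma}[Covariance]\label{cov}
Let $\phi$ be a bounded primary field of weight $h$, and let $f\in C_c^\infty(J)$.
\begin{enumerate}
\item[(a)] $\phi(f)$ preserves smooth vectors, and $[T(u),\phi(f)]=i\phi(\partial_uf)$ on them for real $u$.
\item[(b)] $\|\phi(f^\gamma)\|=\|\phi(f)\|$ for every $\gamma\in\Diff_c(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the closed graph theorem, $f\mapsto\phi(f)$ is norm continuous on the test functions supported in any fixed compact set. For finite energy vectors and a real trigonometric polynomial $u$, the definition and an integration by parts give
\begin{equation}\label{weak}
\langle\phi(f)\xi,T(u)\eta\rangle-\langle\phi(f)T(u)\xi,\eta\rangle=i\langle\phi(\partial_uf)\xi,\eta\rangle .
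\end{equation}
By continuity this holds for all smooth real $u$. By Reminder \ref{stress}, it extends to $\xi,\eta$ in the domains of the self-adjoint operators $T(u)$. So $\phi(f)$ preserves these domains, with the stated commutator. Taking $u=1$ and iterating, we see that it preserves smooth vectors. This proves (a).

Let $u\in C_c^\infty(J)$ be real, with flow $\gamma_t$, and put $f_t=f^{\gamma_t}$. Then $\frac{d}{dt}f_t=\partial_uf_t$. By (\ref{weak}), the function
\[ t\mapsto\langle\phi(f_t)e^{-itT(u)}\xi,e^{-itT(u)}\eta\rangle \]
has zero derivative. So (b) holds for $\gamma_t$. These flows generate a non-trivial normal subgroup of $\Diff_c(J)$, which is a simple group \cite{Th}. Hence (b) holds for all $\gamma$.
\end{proof}

\subsection{The optimal bound}

\begin{theorem}\label{Lp}
Let $\phi,\phi'$ be a conjugate pair of weight $h\le1/2$, and let $p=1/(1-h)$. Then $\|\phi(f)\|\le\|f\|_p$ for all $f\in L^p(J)$.
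\end{theorem}

\begin{proof}
By density and homogeneity, it suffices to prove $\|\phi(f)\|\le1$ for $f\in C_c^\infty(J)$ with $\|f\|_p<1$. Choose a smooth function $\rho>0$ on $J$, equal to $1$ near the endpoints, with $\rho\ge|f|^p$ and $\int\rho\,d\mu=1$. The map $\theta\mapsto\int_0^\theta\rho(t)\,dt$ belongs to $\Diff_c(J)$. Let $\gamma$ be its inverse. Then
\[ |f^\gamma|=(|f|\rho^{-1/p})\circ\gamma\le1 . \]
Lemma \ref{cov} and Corollary \ref{L2} give $\|\phi(f)\|=\|\phi(f^\gamma)\|\le\|f^\gamma\|_2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(a)]
The bound follows from Proposition \ref{ispair}, Theorem \ref{Lp} and Definition \ref{univ}. For the creation operator we have $\|\Y\|=1$ and $\phi(e^{-ih\theta})\Omega=w$, so the constant is attained.

Now let $\phi(f)\ne0$, with $f\in C_c^\infty(J)$. Choose $\gamma$ so that $\gamma^{-1}$ contracts the support of $f$ affinely by a factor $\delta$. Then $\|\phi(f^\gamma)\|$ does not depend on $\delta$, while $\|f^\gamma\|_r=\delta^{1/r-1/p}\|f\|_r$. So no $L^r$ bound holds with $r<p$.
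\end{proof}

\begin{corollary}[Bounded Bose fields]
If $\phi$ and $\psi$ are primary fields of $V$ of weights at most $1/2$, then $\phi(\theta_1)\otimes\psi(\theta_2)$ is bounded after smearing with any $F\in C_c^\infty(J\times J)$.
\end{corollary}

\begin{proof}
Expand $F$ in its absolutely convergent Fourier series.
\end{proof}

A bulk field with both weights in $(0,1/2]$ is a finite sum of such products. So Rehren's examples \cite{Re} extend to all such fields of unitary rational theories.

\subsection{Weights above one half}

\begin{proposition}\label{unb}
If $\phi,\phi'$ is a conjugate pair of weight $h>1/2$ with non-zero source, then $\phi$ is not bounded.
\end{proposition}

\begin{proof}
Suppose that it is, and fix a unit vector $\xi\in W$. Taking boundary values in (\ref{p1}), we get, with $x=\theta_2-\theta_1$,
\[ \|\phi(f)\xi\|^2=\iint\overline{f(\theta_1)}f(\theta_2)\,(0-ix)^{-2h}\,b(\theta_1,\theta_2)\,d\mu\,d\mu , \]
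where $b$ is smooth on $J\times J$ and equals $1$ on the diagonal. The same integral with $b$ replaced by $1$ is
\[ Q(f)=\frac1{\Gamma(2h)}\int_0^\infty k^{2h-1}\Big|\int f(\theta)e^{ik\theta}d\mu\Big|^2dk . \]
It is translation invariant, positive for $f\neq0$, and satisfies $Q(f(\cdot/\delta))=\delta^{2-2h}Q(f)$. Fix $f_0\in C_c^\infty(J)$ equal to $1$ on $[1,2]$.

(1) Suppose $h\ne1$. Take a non-trivial diffeomorphism $\gamma_0$ with compact support in $(0,1)$, and put $g=(\gamma_0')^{1-h}-1$. Then $g\neq0$. Let $\gamma$ consist of $N$ rescaled copies of $\gamma_0$, placed side by side in $[1,2]$. Then
\[ F:=f_0^\gamma-f_0=\sum_{r=0}^{N-1}g(N(\theta-1)-r),\qquad\|\phi(F)\|\le2\|\phi(f_0)\| . \]
The $N$ summands are supported in disjoint closed intervals. Apply a second diffeomorphism which contracts each of these affinely about its midpoint, by a factor $\delta$. This leaves $\|\phi(F)\|$ unchanged and multiplies the heights by $\delta^{h-1}$.

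Let $\delta\to0$. Each summand has $L^1$ norm $O(\delta^h)$, so the cross terms in $\|\phi(F)\xi\|^2$ tend to $0$. Each diagonal term tends to $N^{2h-2}Q(g)$. Therefore $N^{2h-1}Q(g)\le4\|\phi(f_0)\|^2$ for all $N$, which is impossible.

(2) Suppose $h=1$, so that $f_0^\gamma=f_0\circ\gamma$. Choose $\gamma_n$, supported in a fixed compact set, such that $f_n=f_0\circ\gamma_n$ tends pointwise to $1_{[1,2]}$. Since $Q(1_{[1,2]})=\infty$, Fatou's lemma gives $Q(f_n)\to\infty$. The kernel of $\|\phi(f)\xi\|^2-Q(f)$ is of the form $b_1(\theta_1)(x+i0)^{-1}+b_2(\theta_1,\theta_2)$, with $b_1,b_2$ smooth. On our compact set it defines a form bounded on $L^2$. So $\|\phi(f_n)\xi\|\to\infty$, contrary to Lemma \ref{cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
The universal field is unbounded by Propositions \ref{ispair} and \ref{unb}. So is its component along one of the finitely many irreducible summands of $W_i\boxtimes W_j$.
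\end{proof}

\subsection{Application to correlation functions}
Let $\phi_1,\dots,\phi_n$ be composable primary fields of $V$, of weights $h_r\le1/2$, and let $\xi,\eta$ have finite energy. In this subsection, constants may depend on all these data.

\begin{definition}
The series $C(\theta)=\langle\phi_n(\theta_n)\cdots\phi_1(\theta_1)\xi,\eta\rangle$ converges for $\im\theta_1>\dots>\im\theta_n$. By Reminder \ref{huang}, it has analytic boundary values at $n$-tuples of distinct points of $J$, taken in any order. We call these the \emph{correlation function}.
\end{definition}

\begin{lemma}\label{smear}
If $f_1,\dots,f_n\in C_c^\infty(J)$ have disjoint supports, then
\[ \langle\phi_n(f_n)\cdots\phi_1(f_1)\xi,\eta\rangle=\int C(\theta)\prod_rf_r(\theta_r)\,d\mu^n . \]
\end{lemma}

\begin{proof}
Replace $\theta_r$ by $\theta_r+i(n-r)\varepsilon$ in $C$. The integral becomes the left side with $e^{-\varepsilon L_0}$ inserted between consecutive factors and with $\xi$ replaced by $e^{(n-1)\varepsilon L_0}\xi$. Now let $\varepsilon\to0$.
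\end{proof}

\begin{notation}
Fix a real $u\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. A \emph{bump} is a function $d\,u((\theta-\theta_0)/d)$ supported in $J$, with $0<d\le\pi$.
\end{notation}

\begin{lemma}\label{bumps}
For each $k$, the norm $\|T(u_1)\cdots T(u_k)\xi\|$ is bounded uniformly over bumps $u_1,\dots,u_k$ with disjoint supports.
\end{lemma}

\begin{proof}
(1) We first bound $\langle T(v)^m\xi,\xi\rangle$ for a single bump $v$. Let $L(z)=\sum L_lz^{-l-2}$. By induction on $m$, the Virasoro relations show that a matrix element of $L(z_1)\cdots L(z_m)$ is a finite sum of terms
\[ (\text{Laurent monomial})\cdot\prod_{a<b}(z_a-z_b)^{-m_{ab}},\qquad m_{ab}\ge0,\quad\sum m_{ab}\le2m . \]
Indeed, a contraction either removes one field and raises the total order of the poles by at most $2$, or removes two fields and raises it by $4$.

Put $z_a=e^{i(\theta_0+dt_a)}$. Then $\langle T(v)^m\xi,\xi\rangle$ is the pairing of the fixed function $u^{\otimes m}$ with the boundary value of $d^{2m}$ times a sum of this form. Take $\im t_a=ay$ with $0<y\le1$. Then $|z_a-z_b|\ge dy/K$, so this holomorphic function is bounded by $Ky^{-2m}$, uniformly in $d$ and $\theta_0$. The standard estimate for boundary values \cite[Theorem 3.1.15 and its proof]{Ho} bounds the pairing uniformly.

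(2) The operators $A_r=T(u_r)$ are symmetric and commute on smooth vectors. Among the monomials $A^\nu$ of degree $k$ which maximize $\|A^\nu\xi\|$, choose one whose largest exponent, say $\nu_1$, is as large as possible. Suppose that another exponent, say $\nu_2$, is non-zero. Put $\nu^\pm=\nu\pm(1,-1,0,\dots,0)$. Then $\|A^\nu\xi\|^2=\langle A^{\nu^+}\xi,A^{\nu^-}\xi\rangle$, so $\nu^+$ is also maximizing, a contradiction. Hence the maximum is attained at a pure power, and (1) applies with $m=2k$.
\end{proof}

\begin{proposition}[Pointwise bound]\label{point}
Let $d_r$ be the distance from $\theta_r$ to the set formed by $0$, $2\pi$ and the other points. Then
\[ |C(\theta)|\le K\prod_rd_r^{-h_r}. \]
\end{proposition}

\begin{proof}
Let $u_r$ be the bump with centre $\theta_r$ and width $d_r$. These bumps have disjoint supports, and $u_r=d_r$ on $J_r=(\theta_r-d_r/4,\theta_r+d_r/4)$. For $f_r\in C_c^\infty(J_r)$, Lemma \ref{cov} gives
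\[ [T(u_r),\phi_r(f_r)]=id_r\phi_r(f_r'),\qquad[T(u_r),\phi_l(f_l)]=0\quad(l\ne r). \]
Let $P=\phi_n(f_n)\cdots\phi_1(f_1)$. For $S\subset\{1,\dots,n\}$, let $P_S$ be the same product with $f_r$ replaced by $f_r'$ for $r\in S$. Then $P_S$ is $\prod_{r\in S}(id_r)^{-1}$ times the iterated commutator of $P$ with the $T(u_r)$, $r\in S$. Expand this commutator and let the $T(u_r)$ act on $\xi$ and $\eta$. By Lemma \ref{bumps} and Theorem \ref{A}(a),
\begin{equation}\label{PS}
|\langle P_S\xi,\eta\rangle|\le K\prod_{r\in S}d_r^{-1}\prod_{r=1}^n\|f_r\|_{p_r},\qquad p_r=\frac1{1-h_r}.
\end{equation}

Choose $\chi_r\in C_c^\infty(J_r)$ with $0\le\chi_r\le4/d_r$ and $\int\chi_r\,d\theta=1$. Any non-negative $\delta_r\in C_c^\infty(J_r)$ of integral $1$ can be written $\chi_r+g_r'$, with $g_r\in C_c^\infty(J_r)$ and $|g_r|\le1$. Both $\|\chi_r\|_{p_r}$ and $d_r^{-1}\|g_r\|_{p_r}$ are at most $Kd_r^{-h_r}$. So (\ref{PS}) and Lemma \ref{smear} give
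\[ \Big|\int C\,\prod_r\delta_r\,d\mu^n\Big|\le K\prod_rd_r^{-h_r}. \]
Finally, let $\delta_r$ tend to the Dirac mass at $\theta_r$.
\end{proof}

\begin{corollary}[Finite integrals]\label{finite}
If all $h_r\le h<1/2$, then $C$ is integrable on $J^n$. Lemma \ref{smear} then holds also for indicator functions of disjoint open intervals.
\end{corollary}

\begin{proof}
For a given order of the points, let $\ell_0,\dots,\ell_n$ be the lengths of the intervals into which they cut $J$. Each $d_r$ is the smaller of two consecutive lengths, so $|C|\le K\prod\ell_r^{-2h}$. This is integrable since $2h<1$. For the second statement, approximate the indicator functions from inside, and use Theorem \ref{A}(a) and dominated convergence.
\end{proof}

\section{Perturbed defects}

\subsection{Recall on Young integrals}
Fix $1/2<\alpha\le1$. For a function $X$ from an interval to a unital Banach algebra, let $[X]=\sup\|X(t)-X(s)\|/|t-s|^\alpha$.

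\begin{reminder}[Young integral, \cite{Yo,Ly}]\label{young}
If $[X]$ and $[Z]$ are finite, the Riemann--Stieltjes integral $\int_s^tdX\,Z$ exists in norm. There is a constant $c_\alpha$ such that
\[ \Big\|\int_s^tdX\,Z-(X(t)-X(s))Z(s)\Big\|\le c_\alpha[X][Z]\,|t-s|^{2\alpha}. \]
\end{reminder}

\begin{definition}
Let $X$ be defined on $[0,2\pi]$, with $[X]<\infty$. Its \emph{iterated integrals} are $X_0(s,t)=1$ and $X_n(s,t)=\int_s^tdX(r)\,X_{n-1}(s,r)$.
\end{definition}

By induction on $n$, they satisfy Chen's relation
\begin{equation}\label{chen}
X_n(s,t)=\sum_{k=0}^nX_k(r,t)X_{n-k}(s,r)\qquad(s\le r\le t).
\end{equation}

\subsection{Ordered exponentials}

\begin{lemma}[Factorial decay]\label{decay}
There is a constant $K$, depending only on $\alpha$, such that
\[ \sum_{n\ge0}\|X_n(s,t)\|\le2\exp\big(K[X]^{1/\alpha}\big),\qquad\|X_n(s,t)\|\le\frac{2(e^K[X])^n}{(n!)^\alpha}. \]
\end{lemma}

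\begin{proof}
We may assume $[X]>0$. Put $c=1+c_\alpha$, and take seminorms on $[s,t]$. For $n\ge2$ we have $X_{n-1}(s,s)=0$, so Reminder \ref{young} gives
\[ [X_n(s,\cdot)]\le c[X]\,|t-s|^\alpha\,[X_{n-1}(s,\cdot)] . \]
Hence
\begin{equation}\label{geom}
\|X_n(s,t)\|\le\big(c[X]\,|t-s|^\alpha\big)^n .
\end{equation}
Cut $[s,t]$ into $N=\lceil2\pi(2c[X])^{1/\alpha}\rceil$ equal parts. On each part, $\sum_n\|X_n\|\le2$ by (\ref{geom}). On $[s,t]$ the sum is then at most $2^N$ by (\ref{chen}), which is the first bound. For the second, apply the first to $zX$ with $z[X]=n^\alpha$, and use $n^n\ge n!$.
\end{proof}

\begin{lemma}[Product formula]\label{prod}
Let $t_r=2\pi r/N$ and $\Delta_r=X(t_r)-X(t_{r-1})$. Then, in norm,
\[ X_n(0,2\pi)=\lim_{N\to\infty}\ \sum_{N\ge r_n>\dots>r_1\ge1}\Delta_{r_n}\cdots\Delta_{r_1}. \]
\end{lemma}

\begin{proof}
For $|z|\le1$, put $U(s,t)=\sum z^nX_n(s,t)$ and $P_r=(1+z\Delta_r)\cdots(1+z\Delta_1)$, with $P_0=1$. By (\ref{chen}) and telescoping,
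\[ U(0,t_r)-P_r=\sum_{l=1}^rU(t_l,t_r)\big(U(t_{l-1},t_l)-1-z\Delta_l\big)P_{l-1}. \]
The first factors are bounded by Lemma \ref{decay}, and the middle ones are $O(N^{-2\alpha})$ by (\ref{geom}). With $M=\max_r\|P_r\|$, we get
\[ \|U(0,t_r)-P_r\|\le KN^{1-2\alpha}M,\qquad M\le K+KN^{1-2\alpha}M . \]
Since $2\alpha>1$, the number $M$ stays bounded, and $P_N\to U(0,2\pi)$ uniformly in $z$. Now compare the coefficients of $z^n$, using Cauchy's formula.
\end{proof}

\subsection{Defect operators}

\begin{definition}
A \emph{state space} is a finite orthogonal sum of modules $W_j\otimes W_k$. A \emph{chiral field} of weight $h$ on it is a matrix whose non-zero entries are of the form $\phi(\theta)\otimes1$, with $\phi$ a primary field of $V$ of weight $h$. An \emph{antichiral field} has entries $1\otimes\phi(2\pi-\theta)$ instead.
\end{definition}

\begin{definition}\label{defect}
Let $H$ and $M$ be state spaces, and let $a:H\to M$ and $b:M\to H$ be module maps. Let $\psi_1,\dots,\psi_m$ be chiral or antichiral fields on $M$, and put $\Psi_\lambda=\sum\lambda_l\psi_l$. The associated \emph{perturbed defect} is the formal series $D(\lambda)=\sum_nD_n(\lambda)$, where
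\[ D_n(\lambda)=\int_{0<\theta_1<\dots<\theta_n<2\pi}b\,\Psi_\lambda(\theta_n)\cdots\Psi_\lambda(\theta_1)\,a\ d\mu^n . \]
The integral is taken between finite energy vectors. The integrand is a finite sum of products of two correlation functions, one for each tensor factor.
\end{definition}

\begin{remark}
This is the operator form of the construction in \cite{Ru1,MR,Ru2}, with $H$ the space of bulk states. To see this, deform the topological defect \cite{FFRS} into a spiral whose radius increases slowly with $\theta$, closed by a short radial segment. The insertions are then radially ordered. A circle of intermediate radius meets the defect twice, and $M$ is its state space. The defect fields act on $M$ by intertwining operators. The innermost and outermost points of the defect give $a$ and $b$, which do not depend on the number of insertions. Conventions for local coordinates and for the measure only rescale the couplings.
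\end{remark}

\subsection{Convergence of the perturbation series}

\begin{proof}[Proof of Theorem \ref{B}]
Each term of the integrand is a product of two correlation functions in complementary sets of variables. So the integrals converge absolutely by Corollary \ref{finite}.

Put $X(t)=\Psi_\lambda(1_{(0,t)})$ and $\alpha=1-h>1/2$. The matrix $\Psi_\lambda$ has finitely many entries, so Theorem \ref{A}(a) gives
\[ \|X(t)-X(s)\|\le K|\lambda|\,|t-s|^\alpha \]
on the Hilbert completion of $M$.

By Corollary \ref{finite}, a matrix element of the sum in Lemma \ref{prod} is the integral of the corresponding matrix element of $\Psi_\lambda(\theta_n)\cdots\Psi_\lambda(\theta_1)$ over the boxes
\[ (t_{r_1-1},t_{r_1})\times\dots\times(t_{r_n-1},t_{r_n}),\qquad r_1<\dots<r_n . \]
These boxes lie in the simplex, and the measure of their complement in it tends to $0$ as $N\to\infty$. Therefore
\[ D_n(\lambda)=b\,X_n(0,2\pi)\,a . \]
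The maps $a$ and $b$ are bounded, so Lemma \ref{decay} gives both estimates. Each $D_n$ is a homogeneous polynomial in $\lambda$ with bounded coefficients. Hence $D$ is entire, of order at most $1/(1-h)$.
\end{proof}

\begin{remark}
By Example \ref{free}, the same proof applies to free field vertex operators of weight $\beta^2<1/2$ with finite matrices as coefficients. The bound of Theorem \ref{Lp} does not depend on the charge of the source. So for real momentum, the ordered exponentials of \cite{BLZ} are bounded operators on Fock space, entire in the spectral parameter, of order at most $1/(1-\beta^2)$.
\end{remark}

\end{document}
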